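\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{classification}}
\newtheorem*{thmB}{Theorem \ref{strict}}
\newtheorem*{thmC}{Theorem \ref{uniform}}
\newtheorem*{corD}{Corollary \ref{index}}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Coa}{\mathrm{Coa}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\z}{\mathbf{0}}

\title{Densely Computable Linear Orderings at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

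\begin{document}

\begin{abstract}
We determine, for every countable ordinal $\alpha$, the complexity of the set of linear orderings with a $\Sigma_\alpha$-generically c.e.\ copy and of the set with a $\Sigma_\alpha$-coarsely c.e.\ copy. Both are $\mathbf{\Sigma}^1_1$-complete exactly when $2\le\alpha\le\omega_1^{ck}+1$, and both are $\mathbf{\Pi}^0_{\omega_1^{ck}+2}$-complete at all later levels. This completes a theorem of Calvert, Cenzer, Gonzalez and Harizanov, and our examples answer three of their questions. In the generic case we show that a single $\z'$-computable reduction proves hardness at all of these levels simultaneously. From level $3$ on, any noncomputable oracle suffices, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A structure with no computable copy may still agree with a computable one almost everywhere. One can then ask how much of the original structure such an approximation is able to preserve. In this paper we determine, for each amount of infinitary logic to be preserved, how hard it is to recognize the linear orderings that can be approximated.

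Linear orderings suit this question because they display computability-theoretic phenomena at very different scales. Harrison \cite{Har} found a computable ordering that no computable infinitary sentence distinguishes from the ordinal $\omega_1^{ck}$. At the other extreme, Jockusch and Soare \cite{JS91} found a low ordering with no computable copy. See \cite{Dow} for a survey. Both examples play a part below.

Algorithms that succeed on a set of asymptotic density one were studied in group theory by Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS} and in computability theory by Jockusch and Schupp \cite{JS12}. Calvert, Cenzer and Harizanov \cite{CCH} carried the idea over to structures. We use the definitions of \cite{CCGH}. Formulas are those of $\mathcal L_{\omega_1,\omega}$, and $D\prec_\alpha L$ means that $D$ is a substructure of $L$ that agrees with $L$ on all $\Sigma_\alpha$ formulas with parameters from $D$.

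\begin{definition}
Let $L$ be a linear ordering with universe $\omega$.
\begin{enumerate}
\item $L$ is \emph{$\Sigma_\alpha$-generically c.e.} if there is a c.e.\ set $D$ of density one, on which the order is c.e., with $D\prec_\alpha L$.
\item $L$ is \emph{$\Sigma_\alpha$-coarsely c.e.} if there are a set $D$ of density one and a c.e.\ structure $E$ with $D\prec_\alpha L$ and $D\prec_\alpha E$.
\end{enumerate}
\end{definition}

Let $\LO$ be the Polish space of linear orderings of $\omega$. Let $\Gen_\alpha$, $\Coa_\alpha$ and $\Comp$ be the sets of orderings with a $\Sigma_\alpha$-generically c.e.\ copy, a $\Sigma_\alpha$-coarsely c.e.\ copy and a computable copy. Throughout, we write $\kappa=\omega_1^{ck}$. Our starting point is the following.

\begin{theorem}[Calvert, Cenzer, Gonzalez and Harizanov {\cite[Section 3]{CCGH}}]\label{source}
We have $\Gen_1=\Coa_1=\LO$. For every $\beta<\kappa$, the sets $\Gen_{\beta+2}$ and $\Coa_{\beta+2}$ are $\mathbf{\Sigma}^1_1$-complete.
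\end{theorem}

This omits the computable limit ordinals, their successors, and the levels $\kappa$ and $\kappa+1$. The same authors observed that $\Gen_{\kappa+2}=\Comp$. They showed that $\Comp$ is $\mathbf{\Sigma}^0_{\kappa+3}$ and is $\mathbf{\Sigma}^0_\beta$-hard for every $\beta<\kappa$.

The paper is organized as follows. Section 2 collects the facts about linear orderings that we need. Section 3 treats all of the missing levels, with the following outcome.

\begin{thmA}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item If $\alpha\le1$, then $\Gen_\alpha=\Coa_\alpha=\LO$.
\item If $2\le\alpha\le\kappa+1$, then $\Gen_\alpha$ and $\Coa_\alpha$ are $\mathbf{\Sigma}^1_1$-complete.
\item If $\alpha\ge\kappa+2$, then $\Gen_\alpha=\Coa_\alpha=\Comp$, and this set is $\mathbf{\Pi}^0_{\kappa+2}$-complete.
\end{enumerate}
\end{thmA}

Three questions at the end of Section 3 of \cite{CCGH} ask whether $\Gen_\alpha$ differs from $\Gen_{\alpha+1}$ when $\alpha$ is a limit, when $\alpha=\kappa$, and when $\alpha=\kappa+1$. By part (3) there is no difference at limits above $\kappa$. In every other case there is.

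\begin{thmB}
If $\alpha\le\kappa$ is a limit ordinal, or if $\alpha=\kappa+1$, then some linear ordering lies in $\Gen_\alpha\cap\Coa_\alpha$ but not in $\Gen_{\alpha+1}\cup\Coa_{\alpha+1}$.
\end{thmB}

The reductions of \cite{CCGH} change with the level. Their effective versions use the oracle $\z''$ at level $2$ and $\z^{(\alpha+1)}$ at level $\alpha$ in general, and improving the oracle is raised there as a problem. In Section 4 we show that, in the generic case, neither the reduction nor the oracle has to depend on the level.

\begin{thmC}
There is a $\z'$-computable operator taking trees $T\subseteq\omega^{<\omega}$ to linear orderings $L_T$ such that $L_T\in\Gen_{\kappa+1}$ if $T$ is ill-founded and $L_T\notin\Gen_2$ if $T$ is well-founded. For every noncomputable $X$ there is an $X$-computable operator with the same properties, with $\Gen_3$ in place of $\Gen_2$.
\end{thmC}

In particular, no Borel set lies between $\Gen_{\kappa+1}$ and $\Gen_2$. For index sets we obtain the following, where $I^X_\alpha=\{e:\Phi_e^X\text{ is an ordering in }\Gen_\alpha\}$.

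\begin{corD}
For $3\le\alpha\le\kappa+1$, the set $I^X_\alpha$ is $\Sigma^1_1(X)$-complete if and only if $X$ is noncomputable. The set $I^X_2$ is $\Sigma^1_1(X)$-complete whenever $X$ is not low.
\end{corD}

We do not settle the case of low oracles at level $2$, and Section 4 makes no claim about the coarse notion.

\section{Background on Orderings and Elementarity}

We write $\eta$ and $\zeta$ for the order types of $\mathbb Q$ and $\mathbb Z$, and $n$ for the ordering with $n$ points. The product $A\cdot B$ replaces each point of $B$ by a copy of $A$. A \emph{chain} is a finite sequence of points, each the immediate successor of the one before. A \emph{block} is a maximal set in which any two points have finitely many points between them. For a countable set $\mathcal C$ of orderings, $Sh(\mathcal C)$ is the sum over $\eta$ in which each member of $\mathcal C$ occurs densely. An ordering is \emph{scattered} if it has no subset of type $\eta$.

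\subsection{Back-and-Forth Relations}

We write $A\le_\alpha B$ if every $\Pi_\alpha$ sentence true in $A$ is true in $B$, and $A\equiv_\alpha B$ if this holds in both directions. We write $A\emb_\alpha B$ if $A$ is isomorphic to some $D\prec_\alpha B$. In that case $\Sigma_{\alpha+1}$ sentences pass from $A$ to $B$, and $\Pi_{\alpha+1}$ sentences pass from $B$ to $A$. Note that a $\Sigma_1$ elementary embedding preserves both the size of an ordering and the number of predecessors of each point.

\begin{lemma}\label{bf}
Let $\alpha\ge1$.
\begin{enumerate}
\item[(a)] $A\le_{\alpha+1}B$ if and only if for every increasing tuple in $B$ there is one of the same length in $A$ such that the resulting intervals satisfy $B_i\le_\alpha A_i$. For limit $\lambda$, both $\le_\lambda$ and $\equiv_\lambda$ are the intersection of the relations $\equiv_\beta$ for $\beta<\lambda$.
\item[(b)] For $A\subseteq B$, we have $A\prec_\alpha B$ if and only if $(x,y)_A\equiv_\alpha(x,y)_B$ for all $x<y$ in $A\cup\{\pm\infty\}$. In that case $(x,y)_A\prec_\alpha(x,y)_B$.
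\item[(c)] If $A_i\equiv_\alpha B_i$ for all $i$ in an ordering $I$, then $\sum_IA_i\equiv_\alpha\sum_IB_i$. If $A\equiv_\alpha B$, then $C\cdot A\equiv_\alpha C\cdot B$. Both statements also hold for $\prec_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), see \cite[Proposition 15.1, Lemmas 15.7 and 15.8]{AK}. For (c), play the back-and-forth game in each summand separately, or in the second coordinate while copying the first. The statements for $\prec_\alpha$ then follow from (b).
\end{proof}

\subsection{Multiples of Ordinals and the Harrison Ordering}

Call an ordering \emph{$\beta$-divisible} if it has the form $\omega^\beta\cdot(1+K)$ for some ordering $K$, possibly empty. It is then $\gamma$-divisible for all $\gamma<\beta$. The next lemma is a weak form of a calculation of Ash (see \cite{AK}).

\begin{lemma}\label{div}
\begin{enumerate}
\item[(a)] Any two $\beta$-divisible orderings are $\equiv_\beta$.
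\item[(b)] If $K$ and $K'$ are infinite, then $\omega^\beta\cdot(1+K)\equiv_{\beta+1}\omega^\beta\cdot(1+K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $\beta=0$. Part (b) for $\beta$ gives part (a) for $\beta+1$, and part (a) passes to limits. So it suffices to derive (b) from (a) for $\beta\ge1$.

Take a tuple in one ordering, which we may assume contains the least point. If it meets $n$ copies of $\omega^\beta$, copy it into $n$ copies on the other side, starting with the first. Two corresponding intervals are then either isomorphic, or each consists of a $\beta$-divisible ordering followed by the same ordinal. Apply (a) and Lemma \ref{bf}.
\end{proof}

Recall that $\omega^\kappa=\kappa$, and that the Harrison ordering $H=\kappa\cdot(1+\eta)$ has a computable copy \cite{Har}.

\begin{corollary}\label{harrison}
If $Q\subseteq K$ has type $\eta$, then $H\cong\kappa\cdot(1+Q)\prec_{\kappa+1}\kappa\cdot(1+K)$.
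\end{corollary}

\begin{proof}
Two corresponding intervals are either equal, or of the forms $\kappa\cdot(1+Q_0)+\xi$ and $\kappa\cdot(1+K_0)+\xi$ with $Q_0$ and $K_0$ infinite.
\end{proof}

\begin{theorem}[Nadel \cite{Nad}; see \cite{Mon}]\label{nadel}
Computable structures that are $\equiv_\kappa$ are isomorphic. Every computable structure has a $\Pi_{\kappa+2}$ Scott sentence.
\end{theorem}

All of our reductions are from the $\mathbf{\Sigma}^1_1$-complete set of ill-founded trees. They pass through the following standard construction.

\begin{lemma}\label{input}
There is a computable operator $T\mapsto P_T$ with the following properties. If $T$ is well-founded, then $P_T$ is an infinite well-ordering. If $T$ is ill-founded, then $P_T\cong\kappa\cdot(1+K)$ for some non-scattered $K$, and so $H\emb_{\kappa+1}P_T$.
\end{lemma}

\begin{proof}
Uniformly in $T$ we can compute a tree that has paths but no $T$-hyperarithmetic path. Let $O$ be the Kleene--Brouwer ordering of its product with $T$, and let $P_T=O\cdot\omega$. If $T$ is well-founded, so is $P_T$. Otherwise $O$ is ill-founded with no $T$-hyperarithmetic descending sequence. By \cite{Har}, relativized, $O\cong\omega_1^T\cdot(1+\eta)+\xi$ for some $\xi<\omega_1^T$. Then $P_T\cong\omega_1^T\cdot(1+\eta)$, and $\omega_1^T$ is $\kappa$-divisible.
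\end{proof}

\subsection{Removing the Density Condition}

The following criteria are taken, in the form we need, from \cite[Section 3.1]{CCGH}.

\begin{lemma}\label{criteria}
Let $\alpha\ge1$ and $L\in\LO$.
\begin{enumerate}
\item[(a)] $L\in\Gen_\alpha$ if and only if $N\emb_\alpha L$ for some computable ordering $N$.
\item[(b)] If $L\in\Gen_\alpha\cup\Coa_\alpha$, then there are $D\prec_\alpha L$ and a computable ordering $E$ with $D\emb_\alpha E$.
\item[(c)] Suppose that $D\prec_\alpha L$ is coinfinite and has a computable copy, and that $D\prec_\alpha D+D$ as the first summand. Then $L\in\Gen_\alpha\cap\Coa_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
An infinite c.e.\ linear ordering has a computable copy. This gives (b) and one direction of (a). For the other direction, present $N$ on a computable set of density one whose complement has the right size, and place the rest of $L$ on the complement. For (c), present $D$ computably on the nonsquares. On the squares, place the rest of $L$ to obtain a copy of $L$, and place a second copy of $D$ to obtain $E$.
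\end{proof}

When using (b) we identify $D$ with its image in $E$.

\section{Hardness at the Remaining Levels}

We treat the limit levels first, then their successors, and then the levels above $\kappa$. The first two constructions share a common form.

\subsection{Dense Sums of Cells}

Fix a limit ordinal $\lambda\le\kappa$.

\begin{definition}
A \emph{cell} is an ordering with a last point, its \emph{end}, in which every other point has an immediate successor. A \emph{dense sum} is a sum of cells over an index set of type $\eta$. Given a countable set $\mathcal C$ of cells, a dense sum is \emph{$\mathcal C$-like} if for every $\beta<\lambda$ the following hold: each of its cells is $\equiv_\beta$ to a member of $\mathcal C$, and for each $C\in\mathcal C$ the cells that are $\equiv_\beta C$ occur densely.
\end{definition}

In a dense sum, the ends are exactly the points with no immediate successor. The part of a $\mathcal C$-like sum that lies over an open interval of the index set is again $\mathcal C$-like.

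\begin{lemma}\label{like}
Any two $\mathcal C$-like sums are $\equiv_\lambda$. If $D$ and $M$ are $\mathcal C$-like and $D$ is a union of cells of $M$, then $D\prec_\lambda M$.
\end{lemma}

\begin{proof}
Fix $\beta<\lambda$ and color each index by the $\equiv_\beta$-class of its cell. The same colors occur in both sums, each densely, so the colored index sets are isomorphic. By Lemma \ref{bf}(c) the sums are $\equiv_\beta$.

For the second claim, two corresponding intervals either lie within one cell, or have the forms $A+D'+A'$ and $A+M'+A'$ with $D'$ and $M'$ both $\mathcal C$-like. Apply Lemma \ref{bf}(b).
\end{proof}

\subsection{Limit Levels}

We use two families of cells that cannot be told apart below level $\lambda$, only one of which can appear in a computable ordering. Such approximation from below is related to the unstable $\lambda$-sequences of Gonzalez and Rossegger \cite{GR}.

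For an increasing sequence $0<\gamma_0<\gamma_1<\cdots$ cofinal in $\lambda$, put
\[R=\cdots+\omega^{\gamma_2}+\omega^{\gamma_1}+\omega^{\gamma_0}.\]

\begin{lemma}\label{bad}
The sequence can be chosen so that no ordering of the form $A+R+\xi$, with $\xi<\omega^\lambda$, is $\equiv_\lambda$ to a computable ordering.
\end{lemma}

\begin{proof}
For an ordering $L$, let $F(L)$ be the set of $\gamma<\lambda$ such that some final segment $[y,\infty)$ of $L$ is isomorphic to an ordinal in $[\omega^\gamma,\omega^{\gamma+1})$. Each ordinal below $\omega^\lambda$ has a Scott sentence of complexity below $\lambda$ (see \cite{Mon}). Hence $F(L)$ depends only on the $\equiv_\lambda$-class of $L$.

The well-ordered final segments of $A+R+\xi$ are the ordinals $\omega^{\gamma_n}+\dots+\omega^{\gamma_0}+\xi$ and the final segments of $\xi$, which have finitely many order types. So $F(A+R+\xi)$ differs finitely from $\{\gamma_n:n\in\omega\}$. There are uncountably many choices of the sequence modulo finite difference, and only countably many computable orderings.
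\end{proof}

Fix such an $R$. Let $\Lambda=\omega^\lambda$ if $\lambda<\kappa$, and let $\Lambda=H$ if $\lambda=\kappa$. The \emph{good} cells and the \emph{bad} cells are the members of
\[\mathcal G=\{\Lambda+\xi+1:\xi<\omega^\lambda\}\quad\text{and}\quad\mathcal B=\{\Lambda+R+\xi+1:\xi<\omega^\lambda\},\]
respectively. The good cells are exactly the order types $\Lambda+(-\infty,x]_\Lambda$ for $x\in\Lambda$. (When $\lambda=\kappa$, this uses $H+H\cong H$.) Hence $Sh(\mathcal G)$ has a computable copy.

\begin{lemma}\label{goodbad}
For each $\beta<\lambda$, the sets $\mathcal G$ and $\mathcal B$ meet the same $\equiv_\beta$-classes.
\end{lemma}

\begin{proof}
Write $R=R'+\rho$, where $R'$ consists of the terms with $\gamma_n\ge\beta$ and $\rho<\omega^\beta$. Then $\Lambda$, $\Lambda+R'$ and $\Lambda+R+\omega^\beta$ are all $\beta$-divisible. By Lemma \ref{div},
\[\Lambda+R+\xi+1\equiv_\beta\Lambda+(\rho+\xi)+1\quad\text{and}\quad\Lambda+\xi+1\equiv_\beta\Lambda+R+(\omega^\beta+\xi)+1.\qedhere\]
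\end{proof}

\begin{theorem}\label{limit}
For every limit $\lambda\le\kappa$, the sets $\Gen_\lambda$ and $\Coa_\lambda$ are $\mathbf{\Sigma}^1_1$-hard.
\end{theorem}

\begin{proof}
List $\mathcal G$ as $G_0,G_1,\dots$ and define, continuously in $T$,
\[M_T=\Big(\sum_{n\in\omega}\big(Sh(\mathcal B)+G_n\big)\Big)\cdot P_T.\]
This is a dense sum in which every bad cell occurs densely. By Lemma \ref{goodbad} it is $\mathcal G$-like.

Suppose that $T$ is ill-founded, and take $Q\subseteq P_T$ of type $\eta$. Choose one good cell over each point of $Q$, in such a way that every $G_n$ is chosen densely. The union $D$ of these cells is a coinfinite copy of $Sh(\mathcal G)$. Lemma \ref{like} gives $D\prec_\lambda M_T$ and $D\prec_\lambda D+D$. By Lemma \ref{criteria}(c), $M_T\in\Gen_\lambda\cap\Coa_\lambda$.

Conversely, suppose that $D\prec_\lambda M_T$ and $D\prec_\lambda E$ with $E$ computable. By elementarity, the ends of $M_T$ that lie in $D$ form an infinite dense ordering. For each such end $x$ we have $(-\infty,x)_{M_T}\equiv_\lambda(-\infty,x)_E$, so Lemma \ref{bad} shows that $x$ is the end of a good cell. The good cells are arranged in type $\omega\cdot P_T$, which is therefore not scattered. So $T$ is ill-founded.
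\end{proof}

\subsection{Successors of Computable Limits}

At level $\lambda+1$ a substructure must realize every $\Pi_\lambda$ type that is present, so bad cells are of no use. We instead record information in the order in which two computable cells appear. The device of passing to the first summand that meets a substructure comes from the proof of Theorem \ref{source}.

Let $\lambda<\kappa$ be a limit, and put
\[\mathcal S=\{\xi+1:\xi<\omega^\lambda\},\qquad C_0=\omega^\lambda+1,\qquad C_1=\omega^\lambda+2.\]
Call a dense sum of these cells \emph{rich} if each member of $\mathcal S$ occurs densely and every finite sequence of $C_0$'s and $C_1$'s occurs as a subsequence.

\begin{lemma}\label{rich}
Any two rich sums are $\equiv_{\lambda+1}$.
\end{lemma}

\begin{proof}
For $\beta<\lambda$, Lemma \ref{div} gives $C_0\equiv_\beta\omega^\beta+1$ and $C_1\equiv_\beta\omega^\beta+2$. So rich sums are $\mathcal S$-like.

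A tuple in one sum meets finitely many cells. Choose cells of the same types, in the same order, in the other sum: first the copies of $C_0$ and $C_1$, and then the rest by density. Copy the tuple into them. Corresponding intervals are isomorphic, or have the forms $A+M+A'$ and $A+M'+A'$ with $M$ and $M'$ both $\mathcal S$-like. By Lemma \ref{like} they are $\equiv_\lambda$.
\end{proof}

\begin{theorem}\label{succ}
For every limit $\lambda<\kappa$, the sets $\Gen_{\lambda+1}$ and $\Coa_{\lambda+1}$ are $\mathbf{\Sigma}^1_1$-hard.
\end{theorem}

\begin{proof}
For an ordering $I$ with a coloring $c:I\to2$, let
\[M(I)=Sh(\mathcal S)+\sum_{i\in I}\big(C_{c(i)}+Sh(\mathcal S)\big).\]
Let $\mu(x)$ say that $x$ has no immediate successor and that the set
\[\{y\le x:\text{every point of }[y,x)\text{ has an immediate successor}\}\]
is not isomorphic to any member of $\mathcal S$. This is a conjunction of formulas of complexity below $\lambda$, so it is $\Pi_\lambda$. In any ordering, give a point satisfying $\mu$ color $1$ if it has an immediate predecessor, and color $0$ otherwise. In $M(I)$ the points satisfying $\mu$ are the ends of the cells $C_{c(i)}$, and we identify them with the colored ordering $I$.

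Say that $v\in2^\omega$ is \emph{read} in an ordering if there are points $x_0>x_1>\cdots$ satisfying $\mu$ such that each $x_n$ has color $v(n)$ and no point of $(x_{n+1},x_n)$ satisfies $\mu$. Since $x_0$ determines $v$, only countably many sequences are read in computable orderings. Fix $w\in2^\omega$ such that no tail of $w$ is among them. Let $W$ be $\zeta$, colored so that the negative half reads $w$ from right to left and the nonnegative half alternates. Our reduction is $T\mapsto M(I_T)$, where $I_T=W\cdot P_T$.

Suppose that $T$ is ill-founded. Take a descending sequence of copies of $W$, and let $I$ be the union of their nonnegative halves. Then $D=M(I)$ has a computable copy and is a coinfinite subordering of $M(I_T)$. Consider an interval of $D$ and the corresponding interval of $M(I_T)$. If they are not equal, then both include the cells coming from a final segment of one of the chosen halves. They therefore have the forms $A+M+A'$ and $A+M'+A'$ with $M$ and $M'$ rich. By Lemma \ref{rich}, $D\prec_{\lambda+1}M(I_T)$. The same argument gives $D\prec_{\lambda+1}D+D$, and Lemma \ref{criteria}(c) applies.

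Now suppose that $T$ is well-founded, and that $D\prec_{\lambda+1}M(I_T)$ and $D\prec_{\lambda+1}E$ with $E$ computable. Let $I=D\cap I_T$. It is $\Sigma_{\lambda+1}$ to say that an interval has at least $n$ points satisfying $\mu$. So $I$ is nonempty, has no least point, and contains every finite interval of $I_T$ whose endpoints are in $I$. Consequently $I$ contains a nonempty initial segment of the first copy of $W$ that it meets. Thus a tail of $w$ is read in $D$. By elementarity the same points read it in $E$, contrary to the choice of $w$.
\end{proof}

\subsection{The Levels Above $\omega_1^{ck}$}

\begin{theorem}\label{top}
The sets $\Gen_{\kappa+1}$ and $\Coa_{\kappa+1}$ are $\mathbf{\Sigma}^1_1$-hard.
\end{theorem}

\begin{proof}
Let $L_T=\kappa\cdot P_T$. If $T$ is ill-founded, Corollary \ref{harrison} gives a coinfinite $\Sigma_{\kappa+1}$ elementary copy of $H$ in $L_T$. It also gives $H\prec_{\kappa+1}H+H$, so Lemma \ref{criteria}(c) applies.

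Conversely, suppose that $D\prec_{\kappa+1}L_T$ and $D\prec_{\kappa+1}E$ with $E$ computable. Then $E\equiv_\kappa L_T\equiv_\kappa H$ by Lemma \ref{div}, so $E\cong H$ by Theorem \ref{nadel}. The $\Pi_{\kappa+2}$ Scott sentence of $E$ passes down to $D$. Hence $H$ embeds in $L_T$, and $T$ is ill-founded.
\end{proof}

The ordering $H+\kappa=\kappa\cdot(1+\eta+1)$ will be used twice. By Corollary \ref{harrison}, $H\prec_{\kappa+1}H+\kappa$. Unlike $H$, it has a nonempty well-ordered final segment, so by Theorem \ref{nadel} it has no computable copy. The lower bound below amounts to the known fact that $H$ has Scott complexity $\Pi_{\kappa+2}$ (see \cite{AGHT}).

\begin{proposition}\label{comp}
The set $\Comp$ is $\mathbf{\Pi}^0_{\kappa+2}$-complete.
\end{proposition}

\begin{proof}
List the computable orderings of $\omega$ as $E_0,E_1,\dots$, and let $\sigma_n$ be a $\Pi_{\kappa+2}$ Scott sentence for $E_n$. For each $\beta<\kappa$, being $\equiv_\beta E_n$ is expressed by a sentence of complexity below $\kappa$ \cite[Lemma VI.14]{Mon}. So being $\equiv_\kappa E_n$ is expressed by a $\Pi_\kappa$ sentence $\theta_n$. By Theorem \ref{nadel}, $\Comp$ is defined by
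\[\bigvee_n\theta_n\ \wedge\ \bigwedge_n(\theta_n\to\sigma_n),\]
which is $\Pi_{\kappa+2}$.

If $\Comp$ were $\mathbf{\Sigma}^0_{\kappa+2}$, then by Vaught's theorem \cite{Vau} a $\Sigma_{\kappa+2}$ sentence would define it. That sentence would pass from $H$ to $H+\kappa$, which is impossible. By Wadge's lemma \cite[Theorem 22.10]{Kec}, a $\mathbf{\Pi}^0_{\kappa+2}$ set that is not $\mathbf{\Sigma}^0_{\kappa+2}$ is complete.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{classification}
Let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item If $\alpha\le1$, then $\Gen_\alpha=\Coa_\alpha=\LO$.
\item If $2\le\alpha\le\kappa+1$, then $\Gen_\alpha$ and $\Coa_\alpha$ are $\mathbf{\Sigma}^1_1$-complete.
\item If $\alpha\ge\kappa+2$, then $\Gen_\alpha=\Coa_\alpha=\Comp$, and this set is $\mathbf{\Pi}^0_{\kappa+2}$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
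Part (1) follows from Theorem \ref{source}. For (2), the relation $\prec_\alpha$ is Borel, so both sets are $\mathbf{\Sigma}^1_1$. Theorems \ref{source}, \ref{limit}, \ref{succ} and \ref{top} together give hardness at every level in the range.

For (3), a member of either set is $\equiv_{\kappa+2}$ to a computable ordering, and hence isomorphic to it. Conversely, a computable ordering lies in both sets, with $D=\omega$. Now apply Proposition \ref{comp}.
\end{proof}

\begin{theorem}\label{strict}
If $\alpha\le\kappa$ is a limit ordinal, or if $\alpha=\kappa+1$, then some linear ordering lies in $\Gen_\alpha\cap\Coa_\alpha$ but not in $\Gen_{\alpha+1}\cup\Coa_{\alpha+1}$.
\end{theorem}

\begin{proof}
For $\alpha=\kappa+1$, take $H+\kappa$ and use Lemma \ref{criteria}(c). For a limit $\alpha=\lambda$, take the ordering $M_T$ of Theorem \ref{limit} with $T$ ill-founded. If it were in $\Gen_{\lambda+1}\cup\Coa_{\lambda+1}$, it would be $\equiv_{\lambda+1}$ to a computable ordering $E$. Let $x$ be the end of a bad cell. Lemma \ref{bf}(a) gives $y\in E$ with $(-\infty,y)_E\equiv_\lambda(-\infty,x)_{M_T}$, contradicting Lemma \ref{bad}.
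\end{proof}

\section{One Reduction for All Levels}

\begin{definition}
An operator $T\mapsto L_T$ is an \emph{$m$-reduction} if $L_T\in\Gen_{\kappa+1}$ for all ill-founded $T$, and $L_T\notin\Gen_m$ for all well-founded $T$.
\end{definition}

An $m$-reduction proves hardness at all levels from $m$ to $\kappa+1$. We cannot obtain one by the kind of coding used in Section 3 or in \cite{CCGH}, because the positive instances must agree with a computable ordering through level $\kappa+1$. Instead we diagonalize. Each computable opponent is forced either to make a mistake visible at a low level, or to produce a descending sequence in a part of the ordering where we have placed $P_T$.

We divide into cases according to the jumps of the oracle. This follows Knight's proof that every nonzero degree computes an ordering with no computable copy (see \cite{Dow}).

A \emph{$Y$-c.e.\ ordering} is the union of a $Y$-computable increasing sequence of finite orderings. An infinite one uniformly has a $Y$-computable copy. Fix an effective list $D_0,D_1,\dots$ of the c.e.\ orderings. For an enumerated ordering $P$, let $P\rs n$ consist of its first $n$ enumerated points, with $P\rs\infty=P$. Finally, let $Z=H\cdot\omega^*\cong\kappa\cdot\eta$. This ordering is computable and has no least point, and $H+Z\cong H$.

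\subsection{Adding and Removing a Jump}

Let $J(A)=(\eta+2+\eta)\cdot A$. This ordering has no endpoints and no chain of length three. Let $\partial D$ be the set of chains of length two in $D$, ordered by their left points, so that $\partial J(A)\cong A$. Part (a) below is due to Downey and Knight \cite{DK}. We recall the proof because we need its uniformity. Part (b) is essentially in \cite[Section 3.5]{CCGH}.

\begin{lemma}\label{jump}
The following hold uniformly in $Y$ and in all indices.
\begin{enumerate}
\item[(a)] If $A$ is a nonempty $Y'$-c.e.\ ordering, then $J(A)$ has a $Y$-computable copy.
\item[(b)] If $D$ is $Y$-c.e., then $\partial D$ is $Y'$-c.e. If $D\prec_{m+1}J(A)$ with $1\le m<\omega$, then $\partial D\emb_mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enumerate $A$ with one point at step $0$ and at most one at each later step. At stage $s$ we have a $Y$-computable guess at the first $s$ steps, and the guess at each step is eventually correct. We keep a finite ordering divided into convex pieces, one for each guessed point, each with a designated adjacent pair.

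When the guess first changes at step $n\ge1$, cancel the pieces for steps $\ge n$ and merge their points into adjacent surviving pieces. Then insert new pieces according to the new guess. At every stage, add to each piece a point at both ends and a point between any two neighbors other than the designated pair. A point only ever moves to a piece with an earlier step, so it settles. The limit pieces have type $\eta+2+\eta$ and are ordered like $A$.

(b) Being a chain is $\Pi_1$. Restricting quantifiers to chains of length two therefore turns $\Sigma_m$ formulas about $\partial D$ into $\Sigma_{m+1}$ formulas about $D$.
\end{proof}

\subsection{Hyperimmune Oracles}

The next lemma adapts the construction of Jockusch and Soare \cite{JS91}, which plays $\omega$ against $k+\omega^*$, in the form given by R.~Miller \cite{Mil}. The additional ingredients are the forced descending sequence and the computable companion $N$.

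\begin{lemma}\label{game}
Let $g$ be an increasing function that no $Y$-computable function dominates. Let $(B_j)_{j\in\omega}$ be uniformly $Y$-c.e.\ orderings, and let $(\pi_j)_{j\in\omega}$ be uniformly $\Pi^0_2(Y)$ statements. Uniformly in their indices, there are an infinite $Y$-computable ordering $N$ and infinite orderings $A_T$, uniformly computable in $Y\oplus g\oplus T$, with the following properties.
\begin{enumerate}
\item[(a)] If $T$ is ill-founded, then $N\emb_{\kappa+1}A_T$.
\item[(b)] If $T$ is well-founded and $\pi_j$ is the only true statement in the list, then $B_j\not\emb_1A_T$.
\item[(c)] $A_T$ has no convex subset of type $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $Y$-computable $f_j(s)$, nondecreasing in $s$, whose limit $f_j$ is infinite exactly when $\pi_j$ holds. By recursion on $j$ we define a nondecreasing $Y$-computable counter $n_j(s)$ with limit $n_j\le f_j$. Put
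\[o_j(s)=\sum_{i<j}\big(f_i(s)+n_i(s)+1\big).\]
Start with $n_j(0)=0$ and a marker $b=\infty$. At stage $s+1$, if $o_j(s+1)\ne o_j(s)$, reset $b$ to $\infty$. Otherwise, check whether $n_j(s)<f_j(s)$ and some $b'<b$ in $B_j$ has by now at least $o_j(s)+n_j(s)+1$ predecessors. If so, move the marker to $b'$ and add $1$ to the counter.

We build orderings $C_j$ and $C_j'$ with $f_j$ points each, performing step $t\ge1$ once we see that $f_j\ge t$. At each step, either ordering has the form $U+V$, where $V$ is a copy of $Z\rs|V|$. To \emph{extend $V$} means to add the next point of $Z$.

For $C_j$, let $m=n_j(g(t))$ at step $t$.
\begin{itemize}
\item If $m\ge t$, move all of $V$ into $U$ and add a point at the right end of $U$.
\item Otherwise, if $|U|<m$, add a point at the right end of $U$.
\item Otherwise, extend $V$.
\end{itemize}
For $C_j'$, the part $U$ is a copy of $H\rs|U|$. At step $t$ we add the next point of $H$ to $U$ if $|U|<n_j(t)$, and otherwise we extend $V$.

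If $f_j=\infty$ and $n_j<\infty$, both orderings have type $n_j+Z$. Suppose that $n_j=\infty$. The least $s$ with $n_j(s)\ge t$ is then a total $Y$-computable function of $t$, which $g$ exceeds infinitely often. So the first case occurs infinitely often in the construction of $C_j$. Every point thus enters $U$, which grows only by end extension, and $C_j\cong\omega$. Meanwhile $C_j'\cong H+V$, where $V$ is finite or of type $Z$.

Now define
\[A_T=\sum_{j\in\omega}\big(C_j+P_T\rs(n_j+1)\big),\qquad N=\sum_{j\in\omega}\big(C'_j+H\rs(n_j+1)\big).\]
The $j$th summands have the following types.
\[
\begin{array}{l|c|c}
 & A_T & N\\ \hline
f_j<\infty & f_j+n_j+1 & f_j+n_j+1\\
f_j=\infty,\ n_j<\infty & n_j+Z+(n_j+1) & n_j+Z+(n_j+1)\\
n_j=\infty & \omega+P_T & H
\end{array}
\]
If $T$ is ill-founded, then $\omega+P_T\cong P_T$, so (a) follows from Lemmas \ref{input} and \ref{bf}(c). In each summand, all but finitely many points have an immediate successor. This gives (c).

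For (b), suppose that $B_j\emb_1A_T$. All summands other than the $j$th are finite, and $o_j(s)$ settles at the total size $o$ of those before it. If $n_j=\infty$, then $A_T$ is well-ordered. But after its last reset the marker traces an infinite descending sequence in $B_j$, a contradiction.

If $n_j<\infty$, then $A_T$ begins with $k+Z$, where $k=o+n_j$. Let $b$ be the final position of the marker. No point below $b$ has $k+1$ predecessors, so at most $k+1$ points lie below $b$. Since $B_j$ is infinite, $b\ne\infty$. So $b$ was chosen at the last increase of the counter, after the last reset, and has at least $k$ predecessors. But no point of $A_T$ has exactly $k$ or $k+1$ predecessors.
\end{proof}

\begin{proposition}\label{hyper}
\begin{enumerate}
\item[(a)] If $X$ computes a function that no computable function dominates, then there is an $X$-computable $3$-reduction.
\item[(b)] If $X'$ computes a function that no $\z'$-computable function dominates, then there is an $X$-computable $2$-reduction.
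\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may take the function $g$ to be increasing.

(a) We use the separators $S_e=2+\eta+(e+3)+\eta+2$ of \cite{JS91}. Let $\sigma_e$ be the finitary $\Pi_2$ formula saying that an increasing tuple consists of chains of lengths $2$, $e+3$ and $2$, and that the two intervals between these chains have type $\eta$.

For each $e$, apply Lemma \ref{game} with $Y=\emptyset$, as follows. The index $j$ ranges over pairs $(\bar a,\bar b)$ of tuples. The statement $\pi_j$ says that $D_e\models\sigma_e(\bar a)\wedge\sigma_{e+1}(\bar b)$, and $B_j$ is the interval of $D_e$ between $\bar a$ and $\bar b$. Call the resulting orderings $N_e$ and $A_{e,T}$, and put
\[L_T=\sum_{e\in\omega}(S_e+A_{e,T}),\qquad N=\sum_{e\in\omega}(S_e+N_e).\]
Then $N$ is computable, and $N\emb_{\kappa+1}L_T$ when $T$ is ill-founded.

Suppose that $T$ is well-founded and $D_e\prec_3L_T$. By Lemma \ref{game}(c), the only maximal convex copies of $\eta$ in $L_T$ are those displayed in the separators. As each $A_{i,T}$ is infinite, each $\sigma_i$ has exactly one solution in $L_T$. By $\Sigma_3$ elementarity this solution lies in $D_e$ and is the only one there. So exactly one $\pi_j$ is true, and $B_j\prec_3A_{e,T}$. This contradicts Lemma \ref{game}(b).

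(b) For each $e$, apply Lemma \ref{game} with $Y=\z'$. Now $\pi_j$ says that $\bar a$ and $\bar b$ are blocks of $D_e$ of sizes $e+3$ and $e+4$, and $B_j$ is obtained by applying $\partial$ to the interval between them. Put
\[L_T=\sum_{e\in\omega}\big((e+3)+J(A_{e,T})\big),\qquad N=\sum_{e\in\omega}\big((e+3)+J(N_e)\big).\]
By Lemma \ref{jump}(a), $N$ is computable and $L_T$ is uniformly $X\oplus T$-computable. If $T$ is ill-founded, then $N\emb_{\kappa+1}L_T$ by Lemma \ref{bf}(c).

Suppose that $T$ is well-founded and $D_e\prec_2L_T$. The chains of $D_e$ are chains of $L_T$, and $D_e$ has arbitrarily long ones, so $D_e$ is cofinal in $L_T$. Below any $x\in D_e$ there are only finitely many chains of length three in $L_T$. Saying that there are at least $n$ of them is $\Sigma_2$, so $D_e$ contains them all. Hence $D_e$ and $L_T$ have the same blocks of size at least three. So exactly one $\pi_j$ is true, and $B_j\emb_1A_{e,T}$ by Lemma \ref{jump}(b). This again contradicts Lemma \ref{game}(b).
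\end{proof}

\subsection{Oracles That Are Not Low$_2$}

Without a fast-growing function, we escape an opponent by moving in directions that it cannot predict. This idea is Wehner's \cite{Weh}. It was used two jumps up inside linear orderings by Frolov, Harizanov, Kalimullin, Kudinov and Miller \cite{FHKKM}.

\begin{proposition}\label{wehner}
If $X''\not\le_T\z''$, then there is an $X$-computable $3$-reduction.
\end{proposition}

\begin{proof}
Fix $e$, and let $m_i=4e+3+i$ for $i\le3$. We code a triple $t=(A_1,A_2,A_3)$ of nonempty orderings by
\[\langle t\rangle_e=m_0+J(J(A_1))+m_1+J(J(A_2))+m_2+J(J(A_3))+m_3.\]

\emph{Watching the opponent.} Using $\z''$, search $D_e$ for blocks of sizes $m_0,\dots,m_3$, in this order, with no chain of length three in any of the three intervals between them. This is a finitary $\Pi_2$ property of a tuple. Once such blocks are found, apply $\partial$ twice to the three intervals to obtain $\z''$-c.e.\ orderings $B_1,B_2,B_3$. Until then, these orderings are empty.

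We run a $\z''$-computable process in rounds. Round $n$ begins with numbers $p_n,q_n$ and a marker $b_n$, where $p_0=q_0=1$ and $b_0=\infty$. It ends when we have seen both of the following:
\begin{enumerate}
\item[(i)] $|B_1|>p_n$ or $|B_2|>q_n$;
\item[(ii)] some $b_{n+1}<b_n$ in $B_3$ has at least $n+1$ predecessors.
\end{enumerate}
If we have seen $|B_1|>p_n$, set $z(n)=0$ and $(p_{n+1},q_{n+1})=(p_n+1,q_n)$. Otherwise set $z(n)=1$ and $(p_{n+1},q_{n+1})=(p_n,q_n+1)$. For each round that is reached, let
\[O_{n,0}=(p_n+1,\ q_n,\ n+Z),\qquad O_{n,1}=(p_n,\ q_n+1,\ n+Z).\]

Given an infinite ordering $P$, let $\mathcal F_e(P)$ consist of the following triples:
\begin{itemize}
\item $O_{k,1-z(k)}$, for each round $k$ that ends;
\item if round $n$ never ends, $O_{n,0}$ and $O_{n,1}$, together with $(p_n,q_n,n)$ if $n\ge1$;
\item if every round ends, $(p,q,P)$, where $p=\sup p_n$ and $q=\sup q_n$ are ordinals $\le\omega$.
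\end{itemize}

\emph{Listing the family.} Given $r\in2^\omega$, we enumerate triples using the oracle $\z''\oplus r\oplus P$. The first two coordinates always grow by end extension. One triple is started in round $1$ and equals $(p_n,q_n,P\rs n)$ during round $n$.

In addition, in each round $n$ and for each $i<2$, we start a triple \emph{aimed at} $O_{n,i}$. A triple with this aim has the same first two coordinates as $O_{n,i}$. Its third coordinate is $H\rs n+V$, where $V$ is nonempty and is enumerated as a copy of $Z$, one point per stage. If round $n$ ends with $z(n)\neq i$, the triple keeps its aim forever. If it ends with $z(n)=i$, we aim the triple at $O_{n+1,r(n+1)}$, which only requires adding points.

Take $r=X''$. If every round ends, then $z\le_T\z''$, so $z(n)\neq r(n)$ infinitely often. In any case, then, each triple changes its aim only finitely often, and we list exactly $\mathcal F_e(P)$ up to isomorphism.

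Next take $r=\emptyset$ and $P=H$. A triple that changes its aim infinitely often becomes $(p,q,H+Z)\cong(p,q,H)$. So in this case we list exactly $\mathcal F_e(H)$, using only $\z''$.

\emph{The reduction.} Put
\[L_T=\sum_{e\in\omega}Sh\big(\{\langle t\rangle_e:t\in\mathcal F_e(P_T)\}\big),\qquad N=\sum_{e\in\omega}Sh\big(\{\langle t\rangle_e:t\in\mathcal F_e(H)\}\big).\]
By two applications of Lemma \ref{jump}(a), $N$ is computable and $L_T$ is uniformly $X\oplus T$-computable. For each $e$, the two families differ at most in having $(p,q,P_T)$ in place of $(p,q,H)$. So if $T$ is ill-founded, Lemma \ref{bf}(c) gives $N\emb_{\kappa+1}L_T$.

Suppose that $T$ is well-founded and $D_e\prec_3L_T$. By elementarity the search in $D_e$ succeeds, and the tuple found has the same $\Pi_2$ property in $L_T$. It therefore consists of the four displayed blocks of a single summand $\langle t\rangle_e$, with $t=(A_1,A_2,A_3)\in\mathcal F_e(P_T)$. By Lemma \ref{jump}(b), $B_i\emb_1A_i$ for each $i$, and in particular $|B_i|=|A_i|$.

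If round $k$ ends, then (i) shows that $t\ne O_{k,1-z(k)}$. So if every round ends, then $A_3=P_T$. This is impossible, since $b_1>b_2>\cdots$ in $B_3$.

Hence some round $n$ never ends. If $n\ge1$, then $b_n$ has at least $n$ predecessors, so $t\ne(p_n,q_n,n)$. Thus $t$ is $O_{n,0}$ or $O_{n,1}$. Then (i) holds, so (ii) fails, and at most $n+1$ points of $B_3$ lie below $b_n$. If $n=0$, this makes $B_3$ finite, although $A_3=Z$. If $n\ge1$, then $b_n$ has exactly $n$ or $n+1$ predecessors, and no point of $A_3=n+Z$ does. This is the final contradiction.
\end{proof}

\subsection{The Optimal Oracle}

\begin{theorem}\label{uniform}
There is a $\z'$-computable $2$-reduction. For every noncomputable $X$ there is an $X$-computable $3$-reduction.
\end{theorem}

\begin{proof}
By a theorem of W.~Miller and Martin \cite{MM}, if $Y<_TW\le_TY'$, then $W$ computes a function that no $Y$-computable function dominates. So Proposition \ref{hyper}(b) applies whenever $\z'<_TX'\le_T\z''$, and in particular to $X=\z'$.

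Now let $X$ be noncomputable. If $X'\le_T\z'$, then $\z<_TX\le_T\z'$, and Proposition \ref{hyper}(a) applies. If $\z'<_TX'\le_T\z''$, we have a $2$-reduction, and hence a $3$-reduction. Otherwise $X''\not\le_T\z''$, and Proposition \ref{wehner} applies.
\end{proof}

At the single level $2$, oracles that are not low$_2$ can be handled by direct coding, in the manner of \cite{CCGH}.

\begin{proposition}\label{two}
If $X''\not\le_T\z''$, then there is an $X$-computable operator $T\mapsto L_T$ such that $L_T\in\Gen_2$ if and only if $T$ is ill-founded.
\end{proposition}

\begin{proof}
Let $R_e=\eta+2+\eta$ if $e\in X''$, and let $R_e=\eta$ otherwise. These orderings are uniformly $X$-computable, because $X''$ is $\Sigma^0_2(X)$. Put
\[W=\cdots+R_2+5+R_1+4+R_0+3+\eta+\omega,\qquad L_T=W\cdot P_T.\]

If $T$ is ill-founded, the final $\omega$'s of a descending sequence of copies of $W$ form a $\Sigma_2$ elementary copy of $\omega\cdot\omega^*$. By Lemma \ref{bf}(b), this comes down to two facts, both immediate from Lemma \ref{bf}(a). First, $\omega+A\equiv_2\omega$ whenever $A$ has no last point. Second, any two orderings with arbitrarily long chains and no endpoints are $\equiv_2$.

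Suppose that $T$ is well-founded and that $D\prec_2L_T$ has a computable copy. Consider the first copy of $W$ that meets $D$. There are arbitrarily long chains of $D$ below each of its points, so $D$ meets infinitely many of the displayed finite blocks of this copy. Between any two of them lie only finitely many chains of length two, and $D$ must contain all of these. So for some $x\in D$, the blocks of $D$ below $x$ with more than one point are exactly those of this copy of $W$ below $x$.

For almost every $e$, the oracle $\z''$ can now find the blocks of sizes $e+4$ and $e+3$ below $x$ in the computable copy of $D$. It can then decide whether a chain of length two lies between them. Thus $X''\le_T\z''$, a contradiction.
\end{proof}

\begin{corollary}\label{index}
For $3\le\alpha\le\kappa+1$, the set $I^X_\alpha$ is $\Sigma^1_1(X)$-complete if and only if $X$ is noncomputable. The set $I^X_2$ is $\Sigma^1_1(X)$-complete whenever $X$ is not low.
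\end{corollary}

\begin{proof}
For $\beta<\kappa$, the relation $\equiv_\beta$ is hyperarithmetic uniformly in a notation for $\beta$. Quantifying universally over Kleene's $\mathcal O$ shows that $\equiv_\kappa$ is $\Sigma^1_1$, and by Lemma \ref{bf}(a) so is $\equiv_{\kappa+1}$. By Lemmas \ref{bf}(b) and \ref{criteria}(a), $I^X_\alpha$ is $\Sigma^1_1(X)$ for all $\alpha\le\kappa+1$.

If $X$ is computable, then $I_\alpha^X$ is the arithmetic set of indices of computable orderings of $\omega$, so it is not complete. If $X$ is noncomputable and $\alpha\ge3$, Theorem \ref{uniform} reduces the ill-foundedness of $X$-computable trees to $I^X_\alpha$. For $\alpha=2$ and $X$ not low, use Proposition \ref{hyper}(b) if $X''\le_T\z''$, and Proposition \ref{two} otherwise.
\end{proof}

We leave two points open. For the first, the low strong $\eta$-representation with no computable copy of Frolov and Zubkov \cite{FZ} seems the natural place to begin.

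\begin{question}
Is $I_2^X$ a $\Sigma^1_1(X)$-complete set for every noncomputable low $X$?
\end{question}

\begin{question}
Is there a single oracle that is arithmetic and computes, for each $\alpha$ with $2\le\alpha\le\kappa+1$, a reduction of the ill-founded trees to $\Coa_\alpha$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGHT} R. Alvir, N. Greenberg, M. Harrison-Trainor and D. Turetsky, \emph{Scott complexity of countable structures}, J. Symb. Log. \textbf{86} (2021), 1706--1720.

\bibitem{AK} C. J. Ash and J. F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem{CCGH} W. Calvert, D. Cenzer, D. Gonzalez and V. Harizanov, \emph{Generically computable linear orderings}, arXiv:2401.14598.

\bibitem{CCH} W. Calvert, D. Cenzer and V. Harizanov, \emph{Densely computable structures}, J. Logic Comput. \textbf{32} (2022), 581--607.

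\bibitem{Dow} R. G. Downey, \emph{Computability theory and linear orderings}, Handbook of Recursive Mathematics, Vol. 2, North-Holland, 1998, 823--976.

\bibitem{DK} R. G. Downey and J. F. Knight, \emph{Orderings with $\alpha$th jump degree $\z^{(\alpha)}$}, Proc. Amer. Math. Soc. \textbf{114} (1992), 545--552.

\bibitem{FHKKM} A. Frolov, V. Harizanov, I. Kalimullin, O. Kudinov and R. Miller, \emph{Spectra of high$_n$ and non-low$_n$ degrees}, J. Logic Comput. \textbf{22} (2012), 755--777.

\bibitem{FZ} A. Frolov and M. Zubkov, \emph{The simplest low linear order with no computable copies}, J. Symb. Log. \textbf{89} (2024).

\bibitem{GR} D. Gonzalez and D. Rossegger, \emph{Scott sentence complexities of linear orderings}, arXiv:2305.07126.

\bibitem{Har} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem{JS12} C. G. Jockusch and P. E. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. \textbf{85} (2012), 472--490.

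\bibitem{JS91} C. G. Jockusch and R. I. Soare, \emph{Degrees of orderings not isomorphic to recursive linear orderings}, Ann. Pure Appl. Logic \textbf{52} (1991), 39--64.

\bibitem{KMSS} I. Kapovich, A. Myasnikov, P. Schupp and V. Shpilrain, \emph{Generic-case complexity, decision problems in group theory, and random walks}, J. Algebra \textbf{264} (2003), 665--694.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Mil} R. Miller, \emph{The $\Delta^0_2$-spectrum of a linear order}, J. Symb. Log. \textbf{66} (2001), 470--486.

\bibitem{MM} W. Miller and D. A. Martin, \emph{The degrees of hyperimmune sets}, Z. Math. Logik Grundlagen Math. \textbf{14} (1968), 159--166.

\bibitem{Mon} A. Montalb\'an, \emph{Computable Structure Theory: Beyond the Arithmetic}, book draft; numbering as cited in \cite{CCGH}.

\bibitem{Nad} M. Nadel, \emph{Scott sentences and admissible sets}, Ann. Math. Logic \textbf{7} (1974), 267--294.

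\bibitem{Vau} R. Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. \textbf{82} (1974), 269--294.

\bibitem{Weh} S. Wehner, \emph{Enumerations, countable structures and Turing degrees}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2131--2139.

\end{thebibliography}

\end{document}
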